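\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Prim{\operatorname{Prim}}
\newcommand\id{\operatorname{id}}
\newcommand\ad{\operatorname{ad}}
\newcommand\N{\mathbb{N}}
\newcommand\K{\Bbbk}
\newcommand\A{\mathbf{A}}
\newcommand\C{\mathcal{C}}
\newcommand\gpS{\mathfrak{S}}
\newcommand\bk{\mathbf{k}}
\newcommand\bt{\mathbf{t}}
\newcommand\grop{\mathbf{gr}^{\mathrm{op}}}
\newcommand\catLie{\mathcal{C}at_{\mathcal{L}ie}}
\newcommand\catLieC{\mathcal{C}at_{\mathcal{L}ie^{\mathrm{C}}}}
\newcommand\AMod{\A\textbf{-}\mathrm{Mod}}
\newcommand\CMod{\C\textbf{-}\mathrm{Mod}}

\title[Primitive elements in modules over Jacobi diagrams]{Primitive elements in modules over the category of Jacobi diagrams in handlebodies}
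\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katada constructed an adjunction between modules over the PROP for Casimir Lie algebras and analytic modules over the category $\A$ of Jacobi diagrams in handlebodies.
Her proof rests on Powell's classification of analytic functors on free groups.
We replace it by a count of legs.
By differentiating the power maps $x\mapsto x^t$, we then obtain a short proof that the adjunction is an equivalence, a result due to Kim, again without Powell's theorem.
We also give a short proof of Katada's indecomposability theorems for subquotients of $\A(0,-)$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\K$ be a field of characteristic $0$, and let $\mathbf{gr}$ be the category of free groups of finite rank.
By a theorem of Powell \cite[Theorem 9.19]{Powell}, analytic functors from $\grop$ to $\K$-vector spaces are the same as modules over the PROP $\catLie$ for Lie algebras.
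He gave two proofs.
One uses Koszul duality.
The other combines the Poincar\'e--Birkhoff--Witt theorem with the values of $\operatorname{Ext}^0$ and $\operatorname{Ext}^1$ between tensor powers of the dual of abelianization.

Both sides of this equivalence can be enlarged by a Casimir element.
The linearization of $\grop$ is the degree $0$ part of the category $\A$ of Habiro and Massuyeau \cite{HM}, and $\catLie$ is the degree $0$ part of the PROP $\C=\catLieC$ of Hinich and Vaintrob \cite{HV}.
Katada \cite{Katada2} placed $\A$ and $\C$ in one category $\A^L$, and used it in \cite{Katada} to compare their modules.
The purpose of this paper is to give elementary proofs of this comparison.

\subsection{The adjunction between $\CMod$ and $\AMod$}
A module over a linear category is a linear functor to $\K$-vector spaces.
An $\A$-module is \emph{analytic} if its restriction to $\grop$ is analytic, and $\AMod^{\omega}$ is the full subcategory of such modules.
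Put $B(m,n)=\A^L(L^{\otimes m},H^{\otimes n})$.
The main theorem of \cite{Katada} is the following.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Katada}}; see Theorem \ref{adjunction}]\label{introadjunction}
The spaces $B(m,n)$ form an $(\A,\C)$-bimodule, and there is an adjunction
\[
\Phi=B\otimes_{\C}-:\ \CMod\rightleftarrows\AMod\ :\Hom_{\AMod}(B,-)=\Psi .
\]
The $\A$-module $B(m,-)$ is analytic for every $m\ge0$, and the adjunction restricts to one between $\CMod$ and $\AMod^{\omega}$.
\end{theorem}

The first assertion is formal, and the content of the theorem is that $\Phi$ takes analytic values.
To show this, Katada finds a basis of the degree $0$ part $B_0$, identifies $B_0$ with Powell's bimodule, proves that $B\cong B_0\otimes_{\catLie}\C$, and applies Powell's theorem.
We need none of these steps.
It is enough to observe that a diagram with $k$ legs meets at most $k$ arcs, and that homomorphisms of free groups do not change the number of legs.
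For $m=0$, this recovers the polynomiality of $\A_d(0,-)$ from \cite{Katada1}.

The strongest known form of Theorem \ref{introadjunction} is due to Kim.

\begin{theorem}[Kim; see Theorem \ref{equivalence}]\label{introequivalence}
The functor $\Phi:\CMod\to\AMod^{\omega}$ is an equivalence of categories.
\end{theorem}

We know this result from the reports in \cite[Remark 4.10]{Katada} and \cite[Proposition 2.6]{KatadaExt}, and have not seen Kim's proof.
He obtains the adjunction by a method involving left ideals; compare \cite{Kim}.
The equivalence can also be deduced from Powell's theorem by means of \cite[Lemmas 4.6 and 4.7]{Katada}.

Our proof consists of three short lemmas and reproves Powell's theorem along the way.
The inverse of $\Phi$ takes primitive elements.
On an analytic module the power map $x\mapsto x^t$ acts polynomially in $t$, and its derivative at $t=0$ is a projection onto the primitive elements.
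Besides the standard descriptions of $\A$ and $\A^L$, the only input is that the free Lie algebra is the primitive part of the free associative algebra.

The tools are classical.
The projection is the Eulerian idempotent \cite{Solomon,Reutenauer}, and power maps are the basis of the proofs of the Cartier--Milnor--Moore theorem by Patras \cite{Patras} and Cartier \cite{Cartier}.
Primitive elements of functors on free groups appear in the work of Kim and Vespa \cite{KV}.
Our contribution is to run the power map argument in an arbitrary analytic module.

\subsection{Subquotients of $\A(0,-)$}
Let $\A Q$ be the submodule of $\A(0,-)$ generated by $\tilde c^{\otimes2}-(23)\,\tilde c^{\otimes2}$, where $\tilde c$ is the Casimir $2$-tensor.
A subscript $\ge d$ denotes the part of degree at least $d$, which is $0$ for $d=\infty$.

\begin{theorem}[{\cite[Theorems 1.7 and 1.8]{Katada}}; see Theorem \ref{indecomposable}]\label{introindecomposable}
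The following $\A$-modules are indecomposable:
\begin{enumerate}
\item $\A_{\ge d}(0,-)/\A_{\ge d'}(0,-)$ for $d\ge0$ and $d+2\le d'\le\infty$;
\item $\A Q_{\ge d}/\A Q_{\ge d'}$ for $d\ge2$ and $d+1\le d'\le\infty$.
\end{enumerate}
\end{theorem}

The original proofs quote the case $d'=d+1$ of (2), a main result of \cite{Katada2}.
We prove all cases, including that one, by a calculation with perfect matchings.
Transferring such questions to the Lie side follows Vespa \cite{Vespa}.

\subsection{Outline}
Section \ref{sectioncategories} fixes the definitions.
We prove Theorem \ref{introadjunction} in Section \ref{sectionadjunction}, Theorem \ref{introequivalence} in Section \ref{sectionequivalence}, and Theorem \ref{introindecomposable} in Section \ref{sectionsubquotients}.
The proof of Theorem \ref{introadjunction} does not depend on the last two sections.

\section{The categories $\A$, $\C$ and $\A^L$}\label{sectioncategories}

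Here we collect the definitions that we use.
In a PROP, $\tau:2\to2$ is the symmetry.
For a morphism $f$, we write $f_j=\id_{j-1}\otimes f\otimes\id$ and say that $f$ is applied at slot $j$.
The action of $f$ on an element $y$ of a module is written $fy$.

\subsection{The category $\A$}
By \cite[Theorem 5.11]{HM}, the graded linear PROP $\A$ is generated by a cocommutative Hopf algebra $(H=1,\mu,\eta,\Delta,\varepsilon,S)$ of degree $0$ and a morphism $\tilde c:0\to2$ of degree $1$.
The Hopf algebra generates $\A_0\cong\K\grop$, and
\begin{equation}\label{casimirH}
\tau\tilde c=\tilde c,\qquad
\bar\Delta_1\tilde c=0,\qquad
(\ad\otimes\ad)\,\tau_2\,(\Delta\otimes\tilde c)=\tilde c\,\varepsilon .
\end{equation}
Here $\bar\Delta=\Delta-\id\otimes\eta-\eta\otimes\id$, and $\ad$ is the adjoint action $x\otimes z\mapsto x_{(1)}zS(x_{(2)})$.

Let $\mu^{[k]}:k\to1$ and $\Delta^{[k]}:1\to k$ be the iterated product and coproduct, with $\mu^{[0]}=\eta$ and $\Delta^{[0]}=\varepsilon$.
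For $\bk=(k_1,\dots,k_n)\in\N^n$, put $|\bk|=\sum_j k_j$, $\mu^{\bk}=\bigotimes_j\mu^{[k_j]}$ and $\Delta^{\bk}=\bigotimes_j\Delta^{[k_j]}$.

\subsection{The categories $\C$ and $\A^L$}
The linear PROP $\C$ is generated by a bracket $b:2\to1$ and a morphism $c:0\to2$, subject to antisymmetry, the Jacobi identity and
\begin{equation}\label{casimirL}
\tau c=c,\qquad (b\otimes\id)(\id\otimes c)=(\id\otimes b)(c\otimes\id).
\end{equation}
It is graded by the number of copies of $c$.

The linear symmetric monoidal category $\A^L$ of \cite[Section 4]{Katada2} has as objects the words in $H$ and $L$.
The powers of $H$ span the full subcategory $\A$, and the powers of $L$ span $\C$.
Below, a \emph{graph} is a uni-trivalent graph with a cyclic order at each trivalent vertex.
\begin{itemize}
\item The space $\C(m,n)=\A^L(L^{\otimes m},L^{\otimes n})$ is spanned by graphs whose univalent vertices are $m$ numbered inputs and $n$ numbered outputs, each component having an output. The relations are AS and IHX.
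\item The space $B(m,n)$ is spanned by graphs with $m$ numbered inputs whose other univalent vertices, the \emph{legs}, lie on $n$ oriented arcs, each component having a leg. The relations are AS, IHX and STU.
\end{itemize}
The single edge $i\in B(1,1)$ satisfies
\begin{equation}\label{relationsi}
\bar\Delta i=0,\qquad ib=(\mu-\mu\tau)(i\otimes i),\qquad \tilde c=(i\otimes i)c .
\end{equation}
The bracket in \cite{Katada} is $-b$. This makes no difference, since $b\mapsto-b$ is an automorphism of $\C$.

Lifting the legs off the arcs writes a diagram with $k_j$ legs on the $j$-th arc as $\mu^{\bk}i^{\otimes|\bk|}D$, for a unique graph $D$ with $|\bk|$ outputs.
For a $\C$-module $K$ and $y\in K(k)$, put
\[
u(y)=i^{\otimes k}\otimes y\in\Phi K(k).
\]
Since $\C(-,k)\otimes_{\C}K=K(k)$, the definition of $B$ says that $\Phi K(n)$ is the quotient of $\bigoplus_{\bk\in\N^n}K(|\bk|)$, under $y\mapsto\mu^{\bk}u(y)$, by the STU relations
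\begin{equation}\label{STU}
\mu^{\bk}u(y-\tau_jy)=\mu^{\bk'}u(b_jy).
\end{equation}
Here the legs $j$ and $j+1$ lie on the same arc, and $\bk'$ is $\bk$ with the entry of that arc lowered by $1$.

\begin{remark}
The agreement of the two descriptions of $\C$ belongs to the setting of Theorem \ref{introadjunction}, and can be seen directly.
In a graph, choose an outgoing edge at each trivalent vertex so that these edges lead from every trivalent vertex to an output.
Read each trivalent vertex as $b$, and read as $c$ each edge that is neither outgoing nor attached to an input.
Changing the choice at one vertex is the second relation in \eqref{casimirL}.
Any choice is turned into any other by such changes, made in order of increasing distance to the outputs for the second choice.
Thus a graph determines a morphism of the PROP.
The AS relation becomes antisymmetry, and IHX becomes the Jacobi identity when its middle edge is outgoing.
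\end{remark}

\subsection{Analytic modules}
Put $r=\id-\eta\varepsilon$.
An $\A_0$-module $M$ is \emph{polynomial of degree at most $d$} if
\[
r^{\otimes n}M(n)=0\qquad\text{for all }n>d .
\]
This is the usual condition on cross-effects \cite{Powell}.
Indeed, the idempotents $r$ and $\eta\varepsilon$ in each slot split $M(n)$ into summands isomorphic to $r^{\otimes|I|}M(|I|)$, one for each $I\subset\{1,\dots,n\}$.
The $(d+1)$-st cross-effect is the sum of those for which $I$ meets each of $d+1$ given blocks.

An $\A_0$-module is \emph{analytic} if it is the sum of its polynomial submodules.
Both properties pass to submodules and quotients.

\section{The adjunction}\label{sectionadjunction}

In this section, we prove Theorem \ref{introadjunction}.

\subsection{Primitive elements}
Let $M$ be an $\A_0$-module.
Call $y\in M(k)$ \emph{primitive} if $\bar\Delta_jy=0$ for $1\le j\le k$, and let $\Prim M(k)$ be the space of these elements.
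Since $(\varepsilon\otimes\varepsilon)\bar\Delta=-\varepsilon$ and $\mu(S\otimes\id)\bar\Delta=\eta\varepsilon-S-\id$, a primitive element satisfies
\begin{equation}\label{primitive}
\Delta_jy=(\id\otimes\eta+\eta\otimes\id)_j\,y,\qquad \varepsilon_jy=0,\qquad S_jy=-y .
\end{equation}

Consider the Hopf algebra $\K\langle x_1,\dots,x_k\rangle$ in which the letters are primitive.
Let $T_k(n)$ be the part of its $n$-th tensor power that has degree $1$ in each letter.
Then $T_k$ is an $\A_0$-module; it is the module ${}_{\Delta}\mathcal{C}at_{\mathcal{A}ss^{\mathrm u}}(k,-)$ of \cite{Powell}.
A basis of $T_k(n)$ consists of the tensors $w=w_1\otimes\dots\otimes w_n$ of words in which each letter occurs exactly once.

For such a tensor $w$ and $y\in M(k)$, define $w\cdot y\in M(n)$ as follows.
Put the slots of $y$ in the order in which the letters occur in $w$, and apply $\mu^{\bk}$, where $k_j$ is the length of $w_j$.
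If $x^{\bk}$ denotes the basis element whose letters are in their natural order, then $x^{\bk}\cdot y=\mu^{\bk}y$.

\begin{lemma}\label{substitution}
The module $T_k$ is polynomial of degree at most $k$.
For every primitive $y\in M(k)$, the map $w\mapsto w\cdot y$ is a morphism of $\A_0$-modules $T_k\to M$.
\end{lemma}

\begin{proof}
If $n>k$, then some word $w_j$ is empty, and so $r^{\otimes n}w=0$.

The map $w\mapsto w\cdot y$ commutes with permutations, $\mu_j$ and $\eta_j$ by the algebra axioms.
Since $\Delta$ and $\varepsilon$ are algebra morphisms and $S$ is an anti-morphism, each of them can be moved past $\mu^{\bk}$ until it acts on single slots of $y$.
By \eqref{primitive}, it acts there as it does on the letters.
\end{proof}

\subsection{Proof of the adjunction}

\begin{theorem}\label{adjunction}
The functor $\Phi$ is left adjoint to $\Psi$ and takes analytic values.
In particular, $B(m,-)$ is analytic, and the adjunction restricts to $\CMod\rightleftarrows\AMod^{\omega}$.
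\end{theorem}

\begin{proof}
Composition in $\A^L$ makes $B$ a bimodule.
Morphisms $\Phi K\to M$ and morphisms $K\to\Psi M$ both correspond to families of $\A$-linear, $\C$-balanced maps $B(m,n)\otimes K(m)\to M(n)$. This is the adjunction.

Each $u(y)$ is primitive by \eqref{relationsi}.
By Lemma \ref{substitution}, the element $\mu^{\bk}u(y)$ therefore lies in a quotient of the polynomial module $T_{|\bk|}$ inside $\Phi K$.
These elements span $\Phi K$, so $\Phi K$ is analytic.
The case $K=\C(m,-)$ gives $B(m,-)$, and the adjunction restricts because $\AMod^{\omega}$ is a full subcategory.
\end{proof}

\section{The equivalence of categories}\label{sectionequivalence}

In this section, we show that $\Prim$ is inverse to $\Phi$.

\subsection{Power maps}
For $t\in\N$, let $\psi^t=\mu^{[t]}\Delta^{[t]}$, which is the morphism $x\mapsto x^t$ of $\grop$.
We have $\psi^0=\eta\varepsilon$ and $\Delta\psi^t=(\psi^t\otimes\psi^t)\Delta$.
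For $\bt\in\N^n$, put $\psi^{\bt}=\psi^{t_1}\otimes\dots\otimes\psi^{t_n}$.

\begin{lemma}\label{projection}
Let $M$ be an analytic $\A_0$-module.
\begin{enumerate}
\item For $y\in M(n)$, the function $\bt\mapsto\psi^{\bt}y$ is a polynomial. Its coefficient $e(y)$ of $t_1\cdots t_n$ defines a projection $e$ of $M(n)$ onto $\Prim M(n)$, natural in $M$. In particular, $\Prim$ is exact on analytic modules.
\item If $\Prim M=0$, then $M=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Insert $\id=\eta\varepsilon+r$ in every slot between $\Delta^{\bt}$ and $\mu^{\bt}$. The unit and counit axioms give
\[
\psi^{\bt}y=\sum_{\bk\in\N^n}\binom{t_1}{k_1}\cdots\binom{t_n}{k_n}\,\mu^{\bk}\,r^{\otimes|\bk|}\,\Delta^{\bk}y .
\]
If $y$ lies in a submodule of degree at most $d$, then the terms with $|\bk|>d$ vanish.
So the function is a polynomial, and its coefficients are natural in $M$.

Fix $j$, and let $g(s,s')=\psi^{(t_1,\dots,t_{j-1},s,s',t_{j+1},\dots,t_n)}\Delta_jy$, which is also a polynomial. Then
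\[
\bar\Delta_j\psi^{\bt}y=g(t_j,t_j)-g(t_j,0)-g(0,t_j).
\]
The right side has no term of degree $1$ in $t_j$, so $e(y)$ is primitive.
If $y$ is primitive, then $\psi^{\bt}y=t_1\cdots t_n\,y$ by Lemma \ref{substitution}, so $e(y)=y$.

(2) If $M\ne0$, take a nonzero polynomial submodule $N$.
For the least $n$ with $N(n)\neq0$, the map $r^{\otimes n}$ is the identity of $N(n)$.
Hence there is a largest $n$ with $r^{\otimes n}N(n)\ne0$.
From $\bar\Delta r=(r\otimes r)\Delta$ we get $\bar\Delta_jr^{\otimes n}=r^{\otimes(n+1)}\Delta_j$, which vanishes on $N(n)$.
Thus $0\ne r^{\otimes n}N(n)\subset\Prim M(n)$.
\end{proof}

\subsection{The counit}

\begin{lemma}\label{counit}
Let $M$ be an $\A$-module.
Then $\Prim M$ is a $\C$-module on which $b$ acts as $\mu-\mu\tau$ and $c$ acts as $\tilde c$, and
\[
\theta:\Phi\Prim M\to M,\qquad \mu^{\bk}u(y)\mapsto\mu^{\bk}y,
\]
is a morphism of $\A$-modules.
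\end{lemma}

\begin{proof}
Primitive elements are preserved by permutations, and by $\tilde c_j$ because of the first two relations in \eqref{casimirH}.
They are preserved by $(\mu-\mu\tau)_j$ by Lemma \ref{substitution}, since a commutator of letters is primitive.
These operators come from the PROP $\A$, so we only need to check the defining relations of $\C$ at each slot.

Antisymmetry, the Jacobi identity and the symmetry of $\tilde c$ hold in $\A$.
Apply the last relation of \eqref{casimirH} at slot $j$ of a primitive element $y$.
The right side gives $0$ by \eqref{primitive}.
The left side can be evaluated by Lemma \ref{substitution}, since $\tilde c_{j+1}y$ is primitive. Omitting the other letters, we obtain
\[
\bigl([x_j,x_{j+1}]\otimes x_{j+2}+x_{j+1}\otimes[x_j,x_{j+2}]\bigr)\cdot\tilde c_{j+1}y=0 .
\]
This is the second relation of \eqref{casimirL}.

The map $\theta$ respects \eqref{STU} because $\mu$ is associative, and it sends $w\cdot u(y)$ to $w\cdot y$ for every $w$.
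By Lemma \ref{substitution}, applied to $u(y)$ and to $y$, it commutes with $\A_0$.
It commutes with $\tilde c_1$ because $\tilde c_1\mu^{\bk}u(y)=\mu^{(1,1,\bk)}u(c_1y)$.
These morphisms generate the linear category $\A$.
\end{proof}

\subsection{The unit}
We use the following classical fact \cite[Theorems 0.5 and 1.4]{Reutenauer}: in characteristic $0$, the free Lie algebra on $x_1,\dots,x_k$ maps isomorphically onto the primitive elements of $\K\langle x_1,\dots,x_k\rangle$.
The next lemma is a relative of Bar-Natan's Poincar\'e--Birkhoff--Witt theorem for diagrams \cite{BarNatan}.

\begin{lemma}\label{unit}
For every $\C$-module $K$, the map $u:K\to\Prim\Phi K$ is an isomorphism of $\C$-modules.
\end{lemma}

\begin{proof}
The map is $\C$-linear by \eqref{relationsi}.
The element $\pi^{[k]}=e(x_1\cdots x_k)\in T_k(1)$ is primitive, so it is a multilinear Lie polynomial.
We regard it as a morphism $k\to1$ of $\C$.
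We have $\pi^{[0]}=0$ and $\pi^{[1]}=\id$.
Substituting primitive elements for the letters is a morphism of Hopf algebras, and so commutes with $e$. Hence
\[
\pi^{[k]}(\id-\tau_j)=e\bigl(x_1\cdots[x_j,x_{j+1}]\cdots x_k\bigr)=\pi^{[k-1]}b_j .
\]
Put $\pi^{\bk}=\bigotimes_j\pi^{[k_j]}$.
The last identity shows that
\[
\pi:\Phi K(n)\to K(n),\qquad \mu^{\bk}u(y)\mapsto\pi^{\bk}y,
\]
respects \eqref{STU}.
Clearly $\pi u=\id$, so $u$ is injective.

The maps $\psi^{\bt}$ act on $T_{|\bk|}(n)$ one tensor factor at a time, so $e(x^{\bk})=\pi^{\bk}$.
By Lemma \ref{substitution}, the naturality of $e$ and \eqref{relationsi},
\[
e\bigl(\mu^{\bk}u(y)\bigr)=e(x^{\bk})\cdot u(y)=u(\pi^{\bk}y).
\]
Thus $u\pi=e$, whose image is $\Prim\Phi K(n)$.
\end{proof}

\begin{theorem}\label{equivalence}
The functor $\Phi:\CMod\to\AMod^{\omega}$ is an equivalence, with quasi-inverse $\Prim\cong\Psi$.
\end{theorem}

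\begin{proof}
Both $u$ and $\theta$ are natural, and $u$ is an isomorphism.
Let $M$ be analytic.
Since $\theta u(y)=y$ for $y\in\Prim M$, the map $\Prim\theta$ is an isomorphism.
The kernel and cokernel of $\theta$ are analytic by Theorem \ref{adjunction}.
They have no nonzero primitive elements by Lemma \ref{projection}(1), and so vanish by Lemma \ref{projection}(2).
Finally, a right adjoint of an equivalence is a quasi-inverse, so $\Psi\cong\Prim$.
\end{proof}

\begin{remark}
If $c$ and $\tilde c$ are deleted throughout, the same argument proves Powell's equivalence between $\catLie$-modules and analytic functors on $\grop$.
\end{remark}

\section{Subquotients of the $\A$-module $\A(0,-)$}\label{sectionsubquotients}

Here we prove Theorem \ref{introindecomposable} by passing to $\C$-modules.

\subsection{Perfect matchings}
Let $C=\C(0,-)$, and let $Q\subset C$ be the submodule generated by $q=(\id-\tau_2)c^{\otimes2}$.
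Both are graded.
Every morphism of $\C$ is a combination of morphisms $f\circ(\id\otimes c^{\otimes j})$ with $f$ in $\catLie$.
So the $\catLie$-modules $C_d$ and $Q_d$ are generated by $c^{\otimes d}$ and $q\otimes c^{\otimes(d-2)}$, respectively, and the same elements generate the $\C$-modules $C_{\ge d}$ and $Q_{\ge d}$.

We have $\Phi C=\A(0,-)$.
The functor $\Phi$ is exact by Theorem \ref{equivalence}, and takes a submodule $K\subset C$ to the submodule generated by $u(K)$.
Since $u$ preserves degrees, $\Phi C_{\ge d}=\A_{\ge d}(0,-)$ and $\Phi Q_{\ge d}=\A Q_{\ge d}$.

A graph in $C_d(n)$ has $2d-n$ trivalent vertices.
Hence $C_d(2d)$ has as a basis the perfect matchings of $\{1,\dots,2d\}$.
Likewise, $C_d(2d-1)$ has as a basis the graphs made of one tripod and $d-2$ chords, with one orientation chosen for each; a graph with a loop edge vanishes by AS.
Let $G_d\subset\gpS_{2d}$ be the stabilizer of the matching $\alpha_0=c^{\otimes d}$.

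\begin{lemma}\label{endomorphisms}
For $d\ge2$, we have $\End_{\catLie}(Q_d)=\K$.
\end{lemma}

\begin{proof}
The space $Q_d(2d)$ is spanned by the differences of matchings, because transpositions generate $\gpS_{2d}$.
The sum $s$ of all matchings is symmetric, so it is killed by every bracket.
Since $C_d(2d)$ generates $C_d$, we get $C_d=Q_d\oplus\K s$ as $\catLie$-modules.
It therefore suffices to show that $\dim\End_{\catLie}(C_d)\le2$.

An endomorphism is determined by the image $v=\sum_\alpha a_\alpha\alpha$ of $\alpha_0$, which is $G_d$-invariant.
For $j=1,2$, let $\beta_j:C_d(2d)\to C_d(2d-1)$ bracket output $3$ with output $j$, giving the new output the label $j$ and keeping the other labels.
By \eqref{casimirL}, the map $\beta_1+\beta_2$ kills $\alpha_0$, and hence $v$.
For any matching $\alpha$, the graph $\beta_j\alpha$ is zero or has $j$ on its tripod.

Suppose that $1,2,3$ lie on three different chords of $\alpha$.
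Then $2$ is not on the tripod of $\beta_1\alpha$, so this graph does not occur in $\beta_2v$.
In $\beta_1v$ it arises only from $\alpha$ and $(13)\alpha$, with opposite signs.
Hence $a_\alpha=a_{(13)\alpha}$.
By $G_d$-invariance,
\begin{equation}\label{switch}
a_\alpha=a_{(p\,l)\alpha}
\end{equation}
whenever $\{p,p'\}$ is a chord of $\alpha_0$ and $p,p',l$ lie on three different chords of $\alpha$.

The chords of $\alpha$ and $\alpha_0$ together form disjoint alternating cycles.
Suppose that $\alpha\ne\alpha_0$ and that there is more than one cycle.
Choose a chord $\{p,p'\}$ of $\alpha_0$ not in $\alpha$, and a point $l$ on another cycle.
Then \eqref{switch} applies, and $(p\,l)\alpha$ has one cycle fewer.
Repeating this, we reach a matching with a single cycle, and all such matchings form one $G_d$-orbit.
So $a_\alpha$ is the same for all $\alpha\ne\alpha_0$, that is, $v\in\K\alpha_0+\K s$.
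\end{proof}

\subsection{Indecomposability}
By Theorem \ref{equivalence}, the following statement is equivalent to Theorem \ref{introindecomposable}.

\begin{theorem}\label{indecomposable}
The $\C$-modules $C_{\ge d}/C_{\ge d'}$, for $d\ge0$ and $d+2\le d'\le\infty$, and $Q_{\ge d}/Q_{\ge d'}$, for $d\ge2$ and $d+1\le d'\le\infty$, are indecomposable.
\end{theorem}

\begin{proof}
Let $N$ be one of these modules, and let $\phi$ be an endomorphism of $N$.
Since $N$ is generated in degree $d$, we have $N_{\ge d+j}=\C_{\ge j}N$, so $\phi$ preserves the filtration by degree.
We claim that $\phi$ acts on $N/N_{\ge d+1}$ as a scalar $a$.

For $Q$, this is Lemma \ref{endomorphisms}.
For $C$, let $v\in C_d(2d)$ be the degree $d$ part of $\phi(c^{\otimes d})$.
As $d'\ge d+2$, the degree $d+1$ part of $\phi(c^{\otimes(d+1)})$ is $c\otimes v\in C_{d+1}(2d+2)$, which is therefore $G_{d+1}$-invariant.
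Every matching occurring in $c\otimes v$ contains the chord $\{1,2\}$, so by invariance it contains every chord of $c^{\otimes(d+1)}$.
Hence $v=a\,c^{\otimes d}$, which proves the claim.

It follows that $\phi-a$ maps $N_{\ge j}$ into $N_{\ge j+1}$ for all $j\ge d$.
If $\phi$ is idempotent, then $a\in\{0,1\}$, so $\phi$ or $1-\phi$ is an idempotent that raises the filtration.
Its image lies in $\bigcap_jN_{\ge j}=0$.
Thus $\phi$ is $0$ or $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BarNatan}
D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology \textbf{34} (1995), 423--472.

\bibitem{Cartier}
P. Cartier, \emph{A primer of Hopf algebras}, in Frontiers in Number Theory, Physics, and Geometry II, Springer, 2007, 537--615.

\bibitem{HM}
K. Habiro and G. Massuyeau, \emph{The Kontsevich integral for bottom tangles in handlebodies}, Quantum Topol. \textbf{12} (2021), 593--703.

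\bibitem{HV}
V. Hinich and A. Vaintrob, \emph{Cyclic operads and algebra of chord diagrams}, Selecta Math. (N.S.) \textbf{8} (2002), 237--282.

\bibitem{Katada1}
M. Katada, \emph{Actions of automorphism groups of free groups on spaces of Jacobi diagrams. I}, arXiv:2102.06382.

\bibitem{Katada2}
M. Katada, \emph{Actions of automorphism groups of free groups on spaces of Jacobi diagrams. II}, arXiv:2105.09072.

\bibitem{Katada}
M. Katada, \emph{Modules over the category of Jacobi diagrams in handlebodies}, arXiv:2509.16230.

\bibitem{KatadaExt}
M. Katada, \emph{Extensions between functors from Jacobi diagrams in handlebodies}, arXiv:2510.09625.

\bibitem{Kim}
M. Kim, \emph{An eigenring construction for free groups and free modules}, arXiv:2410.18877v1.

\bibitem{KV}
M. Kim and C. Vespa, \emph{On analytic exponential functors on free groups}, arXiv:2401.09151.

\bibitem{Patras}
F. Patras, \emph{L'alg\`ebre des descentes d'une big\`ebre gradu\'ee}, J. Algebra \textbf{170} (1994), 547--566.

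\bibitem{Powell}
G. Powell, \emph{On analytic contravariant functors on free groups}, Higher Structures \textbf{8} (2024), no.~2, 416--466.

\bibitem{Reutenauer}
C. Reutenauer, \emph{Free Lie algebras}, London Math. Soc. Monographs (N.S.) 7, Oxford University Press, 1993.

\bibitem{Solomon}
L. Solomon, \emph{On the Poincar\'e--Birkhoff--Witt theorem}, J. Combinatorial Theory \textbf{4} (1968), 363--375.

\bibitem{Vespa}
C. Vespa, \emph{On the functors associated with beaded open Jacobi diagrams}, Publ. RIMS Kyoto Univ. \textbf{61} (2025), 503--534.

\end{thebibliography}

\end{document}
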